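\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dq}{\det\nolimits_{QED2}}
\newcommand{\dthree}{\det\nolimits_3}
\newcommand{\dsl}{\partial\hspace{-0.52em}/}
\newcommand{\head}[3]{\setcounter{section}{#1}\setcounter{equation}{0}%
\begin{center}\large\bf #2.\@ #3\end{center}}

\begin{document}

\title{\textbf{Zero modes, fractional flux and the complete mass singularity
of QED in $1+1$ dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mass singularity of the fermionic determinant in two-dimensional QED is
obtained for every square-integrable magnetic field of finite range. For
nonintegral flux it is given to all orders by a series that converges for
every mass. If $|\Phi|/2\pi=N+\epsilon$ with $0<\epsilon<1$, the determinant
vanishes as $m^{N+\epsilon^2}$, not as $m^{N+\epsilon}$ as previously
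asserted, and the amplitude is found in closed form.
\\ \\
PACS number(s): 12.20.Ds, 11.10.Kk, 11.15.Tk
\end{abstract}

\head{1}{I}{INTRODUCTION}

Few exact statements can be made about the fermionic determinant of QED when
the background field is arbitrary. In two Euclidean dimensions the massless
determinant was calculated by Schwinger [1], but a fermion mass $m$ destroys
solvability. When the magnetic field $B=\partial_1A_2-\partial_2A_1$ carries a
flux $\Phi\neq0$, the massless result is not even recovered as $m\to0$. The
determinant is singular there, and our purpose is to find this singularity.

The proper time definition of the determinant [1] is
\begin{equation}
\ln\dq=\frac12\int_0^\infty\frac{dt}{t}\,e^{-tm^2}
\Tr\left(e^{-P^2t}-e^{-[(P-A)^2-\sigma_3B]t}\right),
\end{equation}
with the charge absorbed into $A_\mu$. We use its standard equivalent form
[2] (see also Secs.\ I and III of [3]),
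\begin{align}
\dq&=e^{\Pi_m(A)}\,\dthree(1+S_m\hat A), \label{def}\\
\Pi_m(A)&=-\frac1{2\pi}\int\frac{d^2k}{(2\pi)^2}\,|\tilde B(k)|^2
\int_0^1dy\,\frac{y(1-y)}{k^2y(1-y)+m^2}. \label{Pi}
\end{align}
Here $S_m=(\dsl+m)^{-1}$, $\dsl=\sigma_1\partial_1+\sigma_2\partial_2$,
$\hat A=-i(\sigma_1A_1+\sigma_2A_2)$, and $\tilde B$ is the Fourier transform
of $B$. The regularized determinant
$\dthree(1+X)=\det[(1+X)e^{-X+X^2/2}]$ is analytic on the trace ideal
$\mathcal C_3$, and
$\|S_m\hat A\|_3\le\mathrm{const}\;m^{-1/3}\|A\|_{L^3}$ [4]. The determinant
(\ref{def}) is gauge invariant. It is also unchanged when $B({\bf r})$ and $m$
are replaced by $\lambda^2B(\lambda{\bf r})$ and $\lambda m$.

Fry [5] asserted that, for fields of one sign,
\begin{equation}
\lim_{m\to0}m^2\frac{\partial}{\partial m^2}\ln\dq=\frac{|\Phi|}{4\pi},
\label{fry}
\end{equation}
and concluded that perturbation theory fails for arbitrarily small flux. A
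volume factor is missing from Eq.\ (2.7) of [5], as its erratum records, so
that argument does not apply on the plane. Equation (\ref{fry}) was then
asserted on the plane for all square-integrable fields of finite range [6], and
used in [3] to infer zeros of $\ln\dthree$ in the mass. A later calculation
for centrally symmetric fields, Eq.\ (59) of [7], gave the leading small-mass
terms of the derivative of $\ln\dq$ with respect to the charge. They conflict
with (\ref{fry}), and it was assumed in [7] that undiscovered terms would
remove the conflict.

We will show that there are no such terms: (\ref{fry}) is false unless
$\Phi/2\pi$ is an integer. For nonintegral flux we replace it by an exact
series, valid at every mass and for fields of any shape and sign.

Several features of the answer have precedents. The shortfall in (\ref{fry})
equals the heat trace of a point Aharonov--Bohm flux, familiar from the virial
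coefficient of anyons [8]. For a point flux of less than one quantum, the
Barnes function in the amplitude is that of the Lukyanov--Zamolodchikov formula
[9], proved for less than half a quantum by Bauerschmidt, Mason and Webb [10].
Two of the fractional powers occur in Kova\v r\'\i k's threshold expansion of
the Pauli resolvent [11]. The form of the series is what conformal perturbation
theory [12] would suggest, and it resembles the series for Painlev\'e tau
functions [13]. From that subject we borrow the ideas of cutting along a circle
[14] and expanding a Fredholm determinant in minors [15]. We know of no earlier
determination of the amplitude for noncentral fields of finite range and
nonzero flux, nor of a convergent mass expansion for them.

The results are stated in Sec.\ II. In Sec.\ III the problem is reduced to a
disk, up to a factor that is calculated in Sec.\ IV. The proofs are completed
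in Secs.\ V and VI. Consequences in two, three and four dimensions are drawn in
Sec.\ VII.

\head{2}{II}{THE MASS SINGULARITY IN QED$_2$}

Let $B$ be real and square integrable, and let it vanish outside a bounded set.
Write $z=x_1+ix_2=re^{i\theta}$, $\alpha=\Phi/2\pi$, $\kappa=m/2$, and
\begin{equation}
\phi({\bf r})=\frac1{2\pi}\int d^2r'\,\ln|{\bf r}-{\bf r}'|\,B({\bf r}'),
\qquad W=\frac1{2\pi}\int d^2r\,\phi B .
\end{equation}
For $n\in\mathbb Z$ define the Gram determinants
\begin{equation}
g_0=1,\qquad
g_n=\det_{0\le j,k<|n|}\left[\frac1\pi\,\mathrm{f.p.}\!\int d^2r\;
\bar z^{\,j}z^k\,e^{-2\,\mathrm{sgn}(n)\phi}\right]. \label{gn}
\end{equation}
If $\alpha\notin\mathbb Z$, the integral over a large disk $r<L$ is a constant
plus a series in the powers $L^{2q-2\,\mathrm{sgn}(n)\alpha}$,
$q\in\mathbb Z$. The finite part f.p.\ is this constant. For $0<n<\alpha$ the
integrals converge, and $g_n>0$ is the Gram determinant of the first $n$
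Aharonov--Casher zero modes $z^ke^{-\phi}/\sqrt\pi$ [16].

Our main result is the following. \emph{If $\alpha\notin\mathbb Z$, there are
entire functions $\mathcal B_n$ such that, for all $m>0$,}
\begin{equation}
\dq=e^W\sum_{n=-\infty}^{\infty}
\frac{\kappa^{(\alpha-n)^2+|n|}}{G(1+\alpha-n)\,G(1-\alpha+n)}\,
\mathcal B_n(m^2),\qquad \mathcal B_n(0)=g_n . \label{main}
\end{equation}
\emph{The series converges absolutely, and uniformly on compact subsets of the
Riemann surface of $\ln m$.} Here $G$ is the Barnes function, with
$G(1+x)=\Gamma(x)G(x)$ and $G(1)=1$. Up to a constant, $m^{n^2+|n|}\mathcal
B_n$ is a Laurent coefficient of the Fredholm determinant (\ref{F}) below.
Note that no logarithm of $m$ occurs in any order.

Since the determinant is even in $B$, we may take $\alpha=N+\epsilon\ge0$, with
$N$ an integer and $0\le\epsilon<1$. For $\epsilon>0$ the dominant terms of
(\ref{main}) are
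\begin{equation}
\begin{split}
\dq=\frac{e^W\kappa^{N+\epsilon^2}}{G(1+\epsilon)G(1-\epsilon)}
\Big[\,g_N&+\frac{\Gamma(-\epsilon)}{\Gamma(1+\epsilon)}\,g_{N-1}\,
\kappa^{2\epsilon}\\
&+\frac{\Gamma(\epsilon)}{\Gamma(1-\epsilon)}\,g_{N+1}\,\kappa^{2-2\epsilon}
+O(m^2)\Big],
\end{split}\label{three}
\end{equation}
where the second term is omitted if $N=0$. For central fields, the derivative
of the logarithm of the leading term with respect to the charge reproduces
Eq.\ (59) of [7].

For $\epsilon=0$ and $N\ge1$ there are $N-1$ square-integrable zero modes, and
the next one is a threshold resonance. If the integrals in $g_N$ are restricted
to $r<L$, the result is $2g_{N-1}\ln L+g'+O(L^{-2}\ln L)$, which defines $g'$.
We will prove that the mass sets this cutoff at $L=e^{-\gamma}/\kappa$, where
$\gamma$ is Euler's constant:
\begin{equation}
\dq=e^W\kappa^N\left[-2g_{N-1}(\ln\kappa+\gamma)+g'+O(m|\ln m|^3)\right].
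\label{int}
\end{equation}
For $\Phi=0$ the determinant tends to Schwinger's value $e^W$, as stated in
[6]. In every case,
\begin{equation}
\lim_{m\to0}m^2\frac{\partial}{\partial m^2}\ln\dq=\frac{N+\epsilon^2}{2}
=\frac{|\Phi|}{4\pi}-\frac{\epsilon(1-\epsilon)}2 . \label{limit}
\end{equation}

\head{3}{III}{REDUCTION TO A DISK}

We turn to the proof. Under $B({\bf r})\to\lambda^{-2}B({\bf r}/\lambda)$ the
quantities $e^W$ and $g_n$ acquire the factors $\lambda^{\alpha^2}$ and
$\lambda^{n^2+|n|-2n\alpha}$. The statements of Sec.\ II are therefore scale
covariant, and we may assume that the support of $B$ lies in the open unit disk
$\Omega$.

For $r$ beyond the range of $B$ we have $\phi=\alpha\ln r+\mathrm{Re}\,h(z)$,
where $h$ is holomorphic and vanishes at infinity. Choose a smooth real $\chi$
equal to $\mathrm{Im}\,h$ on a neighborhood of $\{r\ge1\}$. With
$\nabla^\perp=(-\partial_2,\partial_1)$, take the gauge
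$A=\nabla^\perp\phi-\nabla\chi$. Then $A=A_0+a$, where
\begin{equation}
A_0=\alpha\nabla^\perp\ln\max(r,1),\qquad
\hat a=\begin{pmatrix}0&-2\partial\bar\psi\\2\bar\partial\psi&0\end{pmatrix},
\end{equation}
$\psi=\phi+i\chi-\alpha\ln\max(r,1)$, and $\partial=\partial/\partial z$. Thus
$A_0$ is the potential of a ring of flux at $r=1$. Outside $\Omega$ we have
$\psi=h$ and $a=0$. The potential $a$ belongs to every $L^p$, $p<\infty$, and
is bounded near $r=1$. Because $\phi$ has zero mean on the unit circle,
(\ref{Pi}) at $m=0$ gives
\begin{equation}
\Pi_0(a)=W. \label{W}
\end{equation}

Let $C$ be the massless propagator restricted to $\Omega$,
\begin{equation}
C\binom uv(z)=\frac1{2\pi}\int_\Omega d^2z'
\binom{v(z')/(z-z')}{u(z')/(\bar z-\bar z')}.
\end{equation}
It is anti-Hermitian. For $t\in\mathbb C$, a null vector $(u,v)$ of
$1+tC\hat a$ extends to the plane so that $e^{t\psi}u$ is holomorphic,
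$e^{-t\bar\psi}v$ is antiholomorphic, and both vanish at infinity. It is
therefore zero. Hence, as in Seiler's proof of Schwinger's result [2],
\begin{equation}
C\hat a\ \text{has no nonzero eigenvalue},\qquad \dthree(1+C\hat a)=1.
\label{nil}
\end{equation}

The exterior of the disk acts as a boundary condition. Label the partial waves
by $\ell=(j,\pm)$, $j=0,1,\dots$, and put
\begin{equation}
e_{j+}=\frac{(z^j,0)}{\sqrt{2\pi}},\quad
e_{j-}=\frac{(0,\bar z^{\,j})}{\sqrt{2\pi}},\quad
\nu_\ell=j+1\mp\alpha,\quad
\beta_\ell=\frac{K_{\nu_\ell-1}(m)}{K_{\nu_\ell}(m)} .
\end{equation}
The wave $(j,+)$ consists of the spinors
$(u(r)e^{ij\theta},v(r)e^{i(j+1)\theta})$, and the wave $(j,-)$ of the spinors
$(v(r)e^{-i(j+1)\theta},u(r)e^{-ij\theta})$. Where the potential is
$\alpha\nabla^\perp\ln r$, the Dirac equation reads
\begin{equation}
u'-\frac{\nu_\ell-1}{r}\,u+mv=0,\qquad v'+\frac{\nu_\ell}{r}\,v+mu=0.
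\label{radial}
\end{equation}
Its decaying solution is $(u,v)=(K_{\nu_\ell-1}(mr),K_{\nu_\ell}(mr))$, so the
boundary condition is $u(1)=\beta_\ell v(1)$. Define
\begin{equation}
Q=\sum_\ell\beta_\ell\,|e_\ell\rangle\langle e_\ell|,\qquad V=m+\hat a .
\end{equation}
The operator $Q$ is nonnegative. It is trace class because $\beta_\ell=O(1/j)$
and $\|e_\ell\|^2=1/(2j+2)$. Also $\hat a$ is bounded on the closed span of the
$e_\ell$, since the $L^2(\Omega)$ norm of a holomorphic function controls its
values away from the boundary. So $QV$ is trace class, and we may define
\begin{equation}
\Delta(a)=\dthree\big(1+(C+Q)V\big)\,
\exp\Tr\left[QV-CVQV-\tfrac12(QV)^2\right]. \label{Delta}
\end{equation}
Whenever $1+CV$ is invertible, this factorizes as
\begin{equation}
\Delta(a)=\dthree(1+CV)\,\det(\delta_{\ell\ell'}+\beta_\ell T_{\ell\ell'}),
\qquad T_{\ell\ell'}=\langle e_\ell,V(1+CV)^{-1}e_{\ell'}\rangle .
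\label{fact}
\end{equation}
Indeed, the identity is immediate for operators of finite rank and extends by
continuity. The result of this section is
\begin{equation}
\dq(A_0+a)=e^{\Pi_0(a)}\,\mathcal E\,\Delta(a),\qquad
\mathcal E=\dq(A_0)/\Delta(0). \label{red}
\end{equation}

It suffices to prove (\ref{red}) for an arbitrary bounded real $a$ supported in
$\bar\Omega$. Our $a$ is then reached by truncating it where it is large, since
$a$ converges in $L^3$ and $Q\hat a$ in trace norm. For real $t$ let
$V_t=m+t\hat a$, and let $R_t$ be the restriction to $\Omega$ of
$(\dsl+\hat A_0+t\hat a+m)^{-1}$.

Suppose $w=R_tf$. In $\Omega$ we have $\dsl w=f'$, where $f'=f-V_tw$, and hence
$w=Cf'+\sum c_\ell e_\ell$. Expanding the Cauchy kernel shows that the boundary
values of $w$ in the wave $\ell$ are
\begin{equation}
\big(u(1),v(1)\big)=\big(c_\ell,\langle e_\ell,f'\rangle\big)/\sqrt{2\pi}.
\label{bv}
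\end{equation}
The boundary condition therefore says that $w=(C+Q)f'$, and so
\begin{equation}
R_t=\big(1+(C+Q)V_t\big)^{-1}(C+Q). \label{Rt}
\end{equation}
The inverse exists. If $w$ is a null vector, the real part of the scalar
product of its equation with $V_tw$ is $m\|w\|^2+\langle V_tw,QV_tw\rangle=0$,
so $w=0$.

We also need the standard Pauli--Villars form of the vacuum polarization,
\begin{equation}
\Pi_m(A)-\Pi_M(A)=-\tfrac12\Tr\left[(S_m\hat A)^2-(S_M\hat A)^2\right],
\label{PV}
\end{equation}
where the trace is the absolutely convergent loop integral in position space.
For $A$ of compact support one may set $M=0$. Polarizing (\ref{PV}) and letting
$M\to\infty$ shows that the term of $\Pi_m(A_0+ta)$ linear in $t$ is
$-t\Tr S_m\hat A_0S_m\hat a$. The last trace converges because the part of
$S_m$ connecting $\Omega$ to its exterior is Hilbert--Schmidt.

Now use
$\frac d{dt}\ln\dthree(1+X)=\Tr[((1+X)^{-1}-1+X)\dot X]$. In the derivative of
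(\ref{def}) the two terms $\pm\Tr S_m\hat A_0S_m\hat a$ cancel. In the
derivative of (\ref{Delta}) we insert (\ref{Rt}). With all operators restricted
to $\Omega$, this gives
\begin{align}
\frac d{dt}\ln\dq(A_0+ta)&=2t\,\Pi_m(a)
+\Tr\left[(R_t-S_m+tS_m\hat aS_m)\hat a\right],\\
\frac d{dt}\ln\Delta(ta)&=\Tr\left[(R_t-C+CV_tC)\hat a\right].
\end{align}
The difference of the two lines is
\begin{equation}
2t\,\Pi_m(a)+t\Tr\left[(S_m\hat a)^2-(C\hat a)^2\right]
+\Tr\left[(C-S_m-mC^2)\hat a\right].
\end{equation}
By (\ref{PV}) the first two terms add up to $2t\,\Pi_0(a)$. Only the part of
$C-S_m-mC^2$ that is off-diagonal in spin contributes to the last trace. Its
kernel is $[1-m|z-z'|K_1(m|z-z'|)]/2\pi(z-z')$ or the complex conjugate. This
is continuous and vanishes at $z=z'$, so the trace is zero. Integration from
$t=0$ to $1$ proves (\ref{red}).

\head{4}{IV}{THE EXTERIOR FACTOR}

The factor $\mathcal E$ depends only on $m$ and $\alpha$. We claim that, for
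all real $\alpha$,
\begin{equation}
\mathcal E=\lim_{\Lambda\to\infty}\left(\frac\kappa\Lambda\right)^{\alpha^2}
\prod_{j<\Lambda}\prod_\pm
\frac{2\kappa^{j+1}K_{\nu_\ell}(m)\,e^{\kappa^2/(j+1)}}{j!}. \label{E}
\end{equation}
To find it we compare flux rings of different radii. Such a ring, and the
functions $\mathcal J_\ell$ below, were first studied in this context in [17].
By scaling, the determinant for a ring of radius $\rho$ is a function
$Z(m\rho)$. For $\rho\le1$ its potential is $A_0+a_\rho$, where
$a_\rho=\alpha\nabla^\perp\ln r$ on $\rho<r<1$ and $a_\rho=0$ elsewhere. Thus
$\Pi_0(a_\rho)=\alpha^2\ln\rho$, and (\ref{fact}) is a product over partial
waves.

Fix a wave $\ell$. Let $(u,v)$ be the solution of the Dirac equation that
equals $j!\,\kappa^{-j}(I_j(mr),-I_{j+1}(mr))$ for $r<\rho$. At $m=0$ it has
$u(1)=\rho^{\pm\alpha}$. The factor of $\dthree(1+CV)$ from this wave is
\begin{equation}
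\rho^{\mp\alpha}\,u(1)\,e^{-\kappa^2/(j+1)}. \label{wave}
\end{equation}
To see this, note that $C$ is Hilbert--Schmidt in a single wave, and write
$1+CV=(1+C\hat a)(1+mC_a)$. The operator $C_a=(1+C\hat a)^{-1}C$ is
anti-Hermitian and off-diagonal in spin. By (\ref{nil}) and the product rule
for $\det_2$ [4], we have $\det_2(1+CV)=\det_2(1+mC_a)$. This is the product
$\prod(1+m^2/\zeta^2)$ over the zeros $m=\pm i\zeta$ of $u(1)$. These are
simple, being the eigenvalues of a self-adjoint radial problem. Since $u(1)$ is
an even entire function of $m$ of order one, Hadamard's theorem identifies the
product with $\rho^{\mp\alpha}u(1)$. Passing to $\dthree$ multiplies it by the
exponential of
$\frac12\Tr(CV)^2=\frac12m^2\Tr C^2=-\kappa^2/(j+1)$. The value of $\Tr C^2$
here is read off from the case $a=0$, where $u(1)=j!\,\kappa^{-j}I_j(m)$.

Next, (\ref{bv}) applied to $w=(1+CV)^{-1}e_\ell$ gives
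$T_{\ell\ell}=-v(1)/u(1)$. By (\ref{radial}) the Wronskian
$r[uK_{\nu_\ell}(mr)-vK_{\nu_\ell-1}(mr)]$ is constant on $[\rho,1]$. Define
\begin{equation}
\mathcal J_\ell(x)=x\left[I_j(x)K_{\nu_\ell}(x)
+I_{j+1}(x)K_{\nu_\ell-1}(x)\right].
\end{equation}
The factors $\rho^{\mp\alpha}$ cancel between the two signs, and we obtain
\begin{equation}
\Delta(a_\rho)=\prod_{j\ge0}\prod_\pm
\frac{j!\,\mathcal J_\ell(m\rho)\,e^{-\kappa^2/(j+1)}}
{2\kappa^{j+1}K_{\nu_\ell}(m)} . \label{Dring}
\end{equation}
Now put
\begin{equation}
Y(x)=\lim_{\Lambda\to\infty}\left(\frac x{2\Lambda}\right)^{\alpha^2}
\prod_{j<\Lambda}\mathcal J_{j+}(x)\mathcal J_{j-}(x). \label{Y}
\end{equation}
Granted that the limit exists, (\ref{red}) and (\ref{Dring}) say that
$Z(m\rho)/Y(m\rho)=Z(m)/Y(m)$. Hence $Z/Y$ is constant. We show that both
functions tend to $1$ at infinity. Then $Z=Y$, and dividing by (\ref{Dring}) at
$\rho=1$ gives (\ref{E}).

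For $Z$ this follows from (\ref{def}). As $m\to\infty$ we have
$\|S_m\hat A_0\|_3\to0$. Also $\Pi_m(A_0)\to0$ by dominated convergence, since
$|\tilde B(k)|^2=O(1/|k|)$ for a ring.

For $Y$, insert $K_\nu(x)=\frac12\int_{-\infty}^\infty e^{-x\cosh t+\nu t}dt$
in $\mathcal J_\ell$. With $b=j+\frac12$,
\begin{equation}
\mathcal J_{j\pm}=\int e^{\mp\alpha t}d\mu,\qquad
d\mu=\frac x2\,e^{-x\cosh t+bt}
\left[I_j(x)e^{t/2}+I_{j+1}(x)e^{-t/2}\right]dt .
\end{equation}
This is a probability measure, because $\mathcal J_\ell=1$ at $\alpha=0$. Let
$\lambda=\sqrt{b^2+x^2}$ and $t=\operatorname{arcsinh}(b/x)+\tau$. The density
of $\tau$ is proportional to $e^{-U}[qe^{\tau/2}+(1-q)e^{-\tau/2}]$, where
$0\le q\le1$ and
\begin{equation}
U=\lambda(\cosh\tau-1)+b(\sinh\tau-\tau)\ \ge\
\lambda\left(|\tau|-1+e^{-|\tau|}\right).
\end{equation}
For $|\tau|\le1$ we have $U=\frac12\lambda\tau^2+O(\lambda|\tau|^3)$. Laplace's
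method therefore gives, as $\lambda\to\infty$ and uniformly in $q$ and
$b\le\lambda$,
\[
\langle\tau\rangle=O(\lambda^{-1}),\qquad
\langle\tau^2\rangle=\lambda^{-1}+O(\lambda^{-3/2}),\qquad
\langle|\tau|^3e^{|\alpha\tau|}\rangle=O(\lambda^{-3/2}).
\]
It follows that
\begin{equation}
\ln\mathcal J_{j+}\mathcal J_{j-}
=\ln\left[\langle e^{\alpha\tau}\rangle\langle e^{-\alpha\tau}\rangle\right]
=\alpha^2/\lambda+O(\lambda^{-3/2}).
\end{equation}
The limit of $\sum_{j<\Lambda}\lambda^{-1}-\ln(2\Lambda/x)$ exists and is
$O(1/x)$ for large $x$, while $\sum_j\lambda^{-3/2}=O(x^{-1/2})$. So the limit
(\ref{Y}) exists, and $\ln Y(x)=O(x^{-1/2})$. This proves (\ref{E}).

\head{5}{V}{NONINTEGRAL FLUX}

Let $\alpha\notin\mathbb Z$ and
$\mathcal K_\nu=2\kappa^\nu K_\nu(m)/\Gamma(\nu)$. Stirling's formula for $G$
gives
\begin{equation}
\prod_{j<\Lambda}\frac{\Gamma(j+1+\alpha)\Gamma(j+1-\alpha)}{j!^2}
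\sim\frac{\Lambda^{\alpha^2}}{G(1+\alpha)G(1-\alpha)}.
\end{equation}
Combining (\ref{W}), (\ref{red}) and (\ref{E}), we have the exact
representation
\begin{equation}
\dq=\frac{e^W\kappa^{\alpha^2}\,\mathcal F}{G(1+\alpha)G(1-\alpha)},\qquad
\mathcal F=\Delta(a)\prod_\ell\mathcal K_{\nu_\ell}\,e^{\kappa^2/(j+1)} .
\label{F}
\end{equation}

All nonanalytic dependence of $\mathcal F$ on $m$ comes from the Bessel
functions. Let $F_c=\sum_k\kappa^{2k}/[k!\,(c)_k]$, where
$(c)_k=c(c+1)\cdots(c+k-1)$. Expressing $K_\nu$ and $K_{\nu-1}$ through $I$
functions yields, with $\nu=\nu_\ell$,
\begin{equation}
\binom{\mathcal K_\nu}{\beta_\ell\mathcal K_\nu}
=\binom{F_{1-\nu}}{\kappa F_{2-\nu}/(\nu-1)}
+\frac{\Gamma(1-\nu)}{\Gamma(\nu)}\,\kappa^{2j+1}s^{\pm1}
\binom{-\kappa F_{1+\nu}/\nu}{F_\nu}, \label{split}
\end{equation}
where $s=\kappa^{-2\alpha}$. From now on we treat $s$ as an independent
variable. Then \emph{$\mathcal F(m,s)$ is holomorphic for all $m\in\mathbb C$
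and $s\neq0$, and even in $m$.}

To prove this, restrict $(m,s)$ to a compact set. For large $j$ the second term
of (\ref{split}) is $O(\mathrm{const}^j/j!^2)$, and $|(1-\nu)_k|$ and
$|(2-\nu)_k|$ are at least $\mathrm{const}\;j^2$ for all $k\ge2$. Hence,
uniformly for $j\ge j_0$,
\begin{equation}
\mathcal K_{\nu_\ell}\,e^{\kappa^2/(j+1)}=1+O(j^{-2}),\qquad
\beta_\ell=O(j^{-1}).
\end{equation}
These waves therefore enter the product and the trace class operator $Q$
holomorphically. By (\ref{Delta}), $\Delta$ is entire in $m$ and $Q$. It is
affine in each $\beta_\ell$, by (\ref{fact}) for small $m$ and by analytic
continuation for all $m$. So $\mathcal F$ is linear in the vector (\ref{split})
of each wave, and the waves with $j<j_0$ produce no poles. Finally, $m\to-m$ at
fixed $s$ preserves $\mathcal K_\nu$ and reverses $Q$. Conjugation by
$\sigma_3$ reverses $C$ and $\hat a$. Together they leave $CV$ and $QV$
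unchanged, so $\mathcal F$ is even.

We thus have a Laurent series
\begin{equation}
\mathcal F(m,s)=\sum_{n\in\mathbb Z}s^n\mathcal F_n(m), \label{laurent}
\end{equation}
with $\mathcal F_n$ even and entire, which converges absolutely and uniformly
on compact sets. It remains to find the lowest power of $m$ in $\mathcal F_n$.

To a given order in $m$, the second term of (\ref{split}) can be dropped for
all but finitely many waves. By linearity $\mathcal F$ is then a finite sum
over the sets $I$ of waves in which that term is chosen. If $I$ contains
$n_\pm$ waves of sign $\pm$, its contribution is
\begin{equation}
s^{n_+-n_-}\,\mathcal F_I\,
\prod_{\ell\in I}\frac{\Gamma(1-\nu_\ell)}{\Gamma(\nu_\ell)}\,\kappa^{2j+1}.
\label{termI}
\end{equation}
Here $\mathcal F_I$ is $\mathcal F$ evaluated on the second column vector of
(\ref{split}) for $\ell\in I$, and on the first for $\ell\notin I$.

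By (\ref{nil}), the factorization (\ref{fact}) applies near $m=0$, and
$\dthree(1+CV)=1+O(m)$. Write $T=T^{(0)}+mT^{(1)}+O(m^2)$. With
$w_\ell=(1+C\hat a)^{-1}e_\ell$ we find
\begin{equation}
T^{(0)}_{\ell\ell'}=\langle e_\ell,\hat aw_{\ell'}\rangle,\qquad
T^{(1)}_{\ell\ell'}=\langle w_\ell,w_{\ell'}\rangle .
\end{equation}
The second formula follows from
$\partial_m[V(1+CV)^{-1}]=(1+VC)^{-1}(1+CV)^{-1}$ and
$(C\hat a)^\dagger=\hat aC$. The matrix $T^{(0)}$ is anti-Hermitian and
connects only waves of opposite sign. The rows $\ell\notin I$ of the
determinant differ from those of the identity by
$\kappa T^{(0)}_{\ell\ell'}/(\nu_\ell-1)$, up to $O(\kappa^2)$ in trace norm.
Eliminating them gives
\begin{align}
\mathcal F_I&=(1+O(\kappa))\det_{\ell,\ell'\in I}
\left[T^{(0)}_{\ell\ell'}+\kappa H_{\ell\ell'}+O(\kappa^2)\right],
\label{schur}\\
H_{\ell\ell'}&=2T^{(1)}_{\ell\ell'}-\frac{\delta_{\ell\ell'}}{\nu_\ell}
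-\sum_{\ell''\notin I}
\frac{T^{(0)}_{\ell\ell''}T^{(0)}_{\ell''\ell'}}{\nu_{\ell''}-1}.
\end{align}

On $I$ the rank of $T^{(0)}$ is at most $2\min(n_+,n_-)$. Hence
$\mathcal F_I=O(\kappa^{|n|})$, where $n=n_+-n_-$. Moreover
$\sum_{\ell\in I}(2j+1)\ge n_+^2+n_-^2$. The term (\ref{termI}) is thus
$O(\kappa^{n^2+|n|})$. For $n\ge0$ the only set that can attain this order is
$I=\{(j,+):j<n\}$.

For this set $T^{(0)}$ vanishes on $I$, and $H$ can be calculated. Let $p_k$ be
the polynomial part at infinity of $z^ke^{h(z)}$. It is monic of degree $k$,
and for $r\ge1$
\begin{equation}
e^{-h}p_k=z^k+\sum_{i\ge0}c_{ik}z^{-i-1}. \label{c}
\end{equation}
Since $e^{-\psi}p_k-z^k$ vanishes at infinity, it is the Cauchy transform of
its $\bar\partial$ derivative, which is $-(\bar\partial\psi)e^{-\psi}p_k$. This
says that $w_{k+}=(e^{-\psi}p_k,0)/\sqrt{2\pi}$. Expanding the Cauchy transform
at infinity also gives $T^{(0)}_{i-,k+}=-c_{ik}$. Therefore
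\begin{equation}
H_{jk}=\frac1\pi\int_{r<1}d^2r\,\bar p_jp_ke^{-2\phi}
-\frac{\delta_{jk}}{j+1-\alpha}+\sum_{i\ge0}\frac{\bar c_{ij}c_{ik}}{i+\alpha}.
\label{H}
\end{equation}
On the other hand $e^{-2\phi}=r^{-2\alpha}|e^{-h}|^2$ for $r\ge1$, so
(\ref{c}) gives
\begin{equation}
\frac1\pi\int_{1<r<L}d^2r\,\bar p_jp_ke^{-2\phi}
=\delta_{jk}\frac{L^{2(j+1-\alpha)}-1}{j+1-\alpha}
+\sum_{i\ge0}\bar c_{ij}c_{ik}\frac{1-L^{-2(i+\alpha)}}{i+\alpha}.
\label{ext}
\end{equation}
The last two terms of (\ref{H}) are exactly the finite part of (\ref{ext}). So
$H$ is the finite-part Gram matrix of the $p_k$ over the whole plane. As the
$p_k$ are monic, $\det H=g_n$.

We conclude that, for $n\ge0$,
\begin{equation}
\mathcal F_n=\kappa^{n^2+n}\,\mathcal B_n(m^2)
\prod_{j<n}\frac{\Gamma(\alpha-j)}{\Gamma(j+1-\alpha)},
\end{equation}
with $\mathcal B_n$ entire and $\mathcal B_n(0)=g_n$. The recursion for $G$
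shows that the product of gamma functions changes $G(1+\alpha)G(1-\alpha)$ in
(\ref{F}) into $G(1+\alpha-n)G(1-\alpha+n)$. The case $n<0$ follows by charge
conjugation, which exchanges the two signs of waves and reverses $B$ and $n$.
Setting $s=\kappa^{-2\alpha}$ in (\ref{laurent}) proves (\ref{main}).

To deduce (\ref{three}), note that $\mathcal F$ is bounded for $|\kappa|\le1$,
$|s|=1$. By Schwarz's lemma
$|\mathcal F_n|\le\mathrm{const}\,|\kappa|^{n^2+|n|}$, with a constant
independent of $n$. The series may therefore be truncated according to the
exponents $d_n=(\alpha-n)^2+|n|$, uniformly for $|\arg m|\le\pi/4$. We have
$d_N=N+\epsilon^2$ and $d_{N+1}=d_N+2-2\epsilon$, and
$d_{N-1}=d_N+2\epsilon$ if $N\ge1$. All other exponents are at least $d_N+2$.
This gives (\ref{three}). Since $g_N>0$ and the estimate holds in a sector,
Cauchy's formula allows its logarithm to be differentiated. This proves
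(\ref{limit}) for $\epsilon>0$.

\head{6}{VI}{INTEGRAL FLUX}

Let $\alpha=N\ge0$ and $I=\{(j,+):j<N\}$. In (\ref{fact}) extract the factor
$\beta_\ell$ from each row $\ell\in I$. The product of these factors is
$K_N(m)/K_0(m)$. When it is multiplied into (\ref{E}), the Bessel functions
there become $\prod_{\nu=1}^{\Lambda-N}K_\nu\prod_{\nu=1}^{\Lambda+N}K_\nu$.
The explicit powers of $\kappa$ cancel, and
$G(\Lambda+1+N)G(\Lambda+1-N)/G(\Lambda+1)^2\sim\Lambda^{N^2}$. Hence
\begin{equation}
\mathcal E\prod_{\ell\in I}\beta_\ell
=\prod_{\nu=1}^\infty\left(\mathcal K_\nu\,e^{\kappa^2/\nu}\right)^2
=1+O(\kappa^2\ln\kappa).
\end{equation}
For the last step we used
$\mathcal K_\nu=\Gamma(\nu)^{-1}\int_0^\infty t^{\nu-1}e^{-t-\kappa^2/t}dt$.
This shows that $\mathcal K_\nu=1+O(\kappa^2\ln\kappa)$ for $\nu=1,2$, and that
$\mathcal K_\nu=1-\kappa^2/(\nu-1)+O(\kappa^4/\nu^2)$ for $\nu\ge3$. These
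estimates and those below are uniform for $|\arg m|\le\pi/4$.

The rows $\ell\in I$ are now
$\beta_\ell^{-1}\delta_{\ell\ell'}+T_{\ell\ell'}$. Up to relative errors
$O(\kappa^2\ln\kappa)$,
\begin{equation}
\beta_{j+}^{-1}=-\frac\kappa{j+1-N}\quad(j\le N-2),\qquad
\beta_{N-1,+}^{-1}=\frac{K_0(m)}{K_1(m)}=-2\kappa(\ln\kappa+\gamma).
\end{equation}
Outside $I$ we have $\beta_\ell=\kappa/(\nu_\ell-1)$ to the same accuracy,
except that $\beta_\ell=O(\kappa\ln\kappa)$ when $\nu_\ell=1$. If $N=0$, it
follows at once that $\dq\to e^W$.

If $N\ge1$, the exceptional wave is $(N,+)$, which $T^{(0)}$ does not connect
to $I$. Eliminating the rows outside $I$ as in (\ref{schur}) gives
\begin{equation}
\dq=e^W\kappa^N\,(1+O(\kappa\ln\kappa))\,
\det\left[H'+O(\kappa\ln^2\kappa)\right].
\end{equation}
Here $H'$ is the matrix (\ref{H}), with the undefined term $-1/(j+1-\alpha)$ at
$j=k=N-1$ replaced by $-2(\ln\kappa+\gamma)$. In (\ref{ext}) the corresponding
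term is $2\ln L$. Thus $H'$ is the Gram matrix cut off at
$L=e^{-\gamma}/\kappa$, up to $O(\kappa^2)$, and (\ref{int}) follows. Since
$g_{N-1}>0$, Cauchy's formula again yields (\ref{limit}). This completes the
proof of all the statements in Sec.\ II.

\head{7}{VII}{CONSEQUENCES IN QED$_2$, QED$_3$ AND QED$_4$}

For $|\Phi|<2\pi$ the limit (\ref{limit}) is $\Phi^2/8\pi^2$, the second-order
value. Perturbation theory, which was rejected in [5], is therefore exact for
this quantity until a full quantum of flux is reached. More precisely,
(\ref{Pi}) in position space is
\begin{equation}
\begin{split}
\Pi_m&=-\frac1{4\pi^2}\int d^2r\,d^2r'\,B({\bf r})B({\bf r}')
\int_0^1dy\,K_0\!\left(\frac{m|{\bf r}-{\bf r}'|}{\sqrt{y(1-y)}}\right)\\
&=W+\alpha^2(\ln\kappa+1+\gamma)+o(1).
\end{split}
\end{equation}
Comparison with (\ref{three}) and the Taylor series of $\ln G$ give
\begin{equation}
\lim_{m\to0}\ln\dthree(1+S_m\hat A)
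=\sum_{k=2}^\infty\frac{\zeta(2k-1)}{k}\,\alpha^{2k},\qquad|\alpha|<1.
\end{equation}
The sum of all loops beyond second order thus has a finite chiral limit that
does not depend on the shape of the field. It is positive for $\Phi\ne0$. The
argument for mass zeros in Sec.\ II of [3] rests on $\ln\dthree$ being negative
at small mass, and so does not stand.

Let $d=N+\epsilon^2$. By scaling, (\ref{limit}) gives
\begin{equation}
\ln\dq\big(\lambda^2B(\lambda{\bf r}),m\big)=-d\ln\lambda+o(\ln\lambda),
\qquad\lambda\to\infty,
\end{equation}
in place of Eq.\ (2.11) of [5]. The sign is still paramagnetic. The coefficient
agrees with the anomaly only for integral flux.

The same number governs the determinants of a static unidirectional field in
higher dimensions. Let $f(m^2)=\ln\dq$. Per unit length and per unit area,
respectively, Eqs.\ (1.2) and (1.1) of [3] state that
\begin{align}
\ln\det\nolimits_{QED3}&=\frac1\pi\int_0^\infty dp\,f(m^2+p^2),\label{q3}\\
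\frac{\partial}{\partial m^2}\ln\det\nolimits_{QED4}
&=-\frac{f(m^2)}{2\pi}-\frac{\|B\|^2}{24\pi^2m^2}.\label{q4}
\end{align}
Since $f=O(m^{-2})$ at large mass (Eq.\ (30) of [7]), the region $p>1$ in
(\ref{q3}) contributes a constant plus $O(m^2)$. For $p<1$, (\ref{limit})
bounds $|f(m^2+p^2)-f(p^2)|$ by a multiple of $\ln(1+m^2/p^2)$. Put $p=mq$, and
use dominated convergence and $\int_0^\infty\ln(1+q^{-2})\,dq=\pi$. Equation
(\ref{q4}) is integrated directly. With constants $c_3$ and $c_4$, we obtain
\begin{align}
\ln\det\nolimits_{QED3}&=c_3+\tfrac12\,d\,m+o(m),\\
\ln\det\nolimits_{QED4}&=-\frac{\|B\|^2}{24\pi^2}\ln m^2+c_4
-\frac d{4\pi}\,m^2\ln m^2+o(m^2\ln m).
\end{align}

The finite range of $B$ was essential in Sec.\ III, and we have not treated
fields with tails. Nor do our estimates, which are made at fixed field, address
the limit $B\to\lambda B$, $\lambda\to\infty$, or the conjectures of [5] for
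general fields in three and four dimensions.

\begin{center}
\bf References
\end{center}
\begin{description}
\item[{[1]}] J. Schwinger, Phys.\ Rev.\ {\bf 82}, 664 (1951); {\bf 128}, 2425
(1962).
\item[{[2]}] E. Seiler, Phys.\ Rev.\ D {\bf 22}, 2412 (1980); in {\it Gauge
Theories: Fundamental Interactions and Rigorous Results}, edited by P. Dita,
V. Georgescu, and R. Purice (Birkh\"auser, Boston, 1982), p.\ 263.
\item[{[3]}] M. P. Fry, ``Mass zeros in the one-loop effective actions of QED
in 1+1 and 3+1 dimensions'', hep-th/0010008.
\item[{[4]}] B. Simon, {\it Trace Ideals and their Applications} (Cambridge
U. Press, Cambridge, 1979).
\item[{[5]}] M. P. Fry, Phys.\ Rev.\ D {\bf 55}, 968 (1997); {\bf 56}, 6714(E)
(1997); hep-th/9611055.
\item[{[6]}] M. P. Fry, J. Math.\ Phys.\ {\bf 41}, 1691 (2000);
hep-th/9911131.
\item[{[7]}] M. P. Fry, ``Fermion determinant for general background gauge
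fields'', hep-th/0301097.
\item[{[8]}] D. P. Arovas, R. Schrieffer, F. Wilczek, and A. Zee, Nucl.\ Phys.\
B {\bf 251}, 117 (1985); A. Comtet, Y. Georgelin, and S. Ouvry, J. Phys.\ A
{\bf 22}, 3917 (1989).
\item[{[9]}] S. Lukyanov and A. Zamolodchikov, Nucl.\ Phys.\ B {\bf 493}, 571
(1997).
\item[{[10]}] R. Bauerschmidt, S. Mason, and C. Webb, ``Twisted Dirac operators
and fractional correlations of the massless sine-Gordon model at the free
fermion point'', arXiv:2508.14806.
\item[{[11]}] H. Kova\v r\'\i k, ``Spectral properties and time decay of the
wave functions of Pauli and Dirac operators in dimension two'',
arXiv:2103.08262.
\item[{[12]}] Al.\ B. Zamolodchikov, Nucl.\ Phys.\ B {\bf 348}, 619 (1991).
\item[{[13]}] O. Gamayun, N. Iorgov, and O. Lisovyy, JHEP {\bf 10}, 038 (2012);
A. Its, O. Lisovyy, and Yu.\ Tykhyy, arXiv:1403.1235.
\item[{[14]}] J. Palmer, Pacific J. Math.\ {\bf 160}, 259 (1993).
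\item[{[15]}] P. Gavrylenko and O. Lisovyy, arXiv:1608.00958; arXiv:1705.01869.
\item[{[16]}] Y. Aharonov and A. Casher, Phys.\ Rev.\ A {\bf 19}, 2461 (1979).
\item[{[17]}] M. P. Fry, Phys.\ Rev.\ D {\bf 51}, 810 (1995).
\end{description}

\end{document}
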